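\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cmc}{\textsc{cmc}}
\newcommand{\tfoc}{t_{\mathrm{foc}}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[Rotational symmetry of cmc cylinders]
{On the rotational symmetry of Alexandrov embedded constant mean
curvature cylinders in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem that a constant mean curvature
cylinder of finite type in the 3-sphere is rotational if it is
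one-sided Alexandrov embedded. The proof compares the surface with
its mirror image and applies a Liouville theorem. It uses no spectral
curves, and includes the conjectures of Lawson and of Pinkall and
Sterling.
\end{abstract}
\maketitle

\begin{center}
  \sc Introduction
\end{center}

By reflecting in planes, Alexandrov \cite{Ale} showed that a closed
embedded surface of constant mean curvature (\cmc) in $\R^3$ is a
round sphere. The 3-sphere $\Sp^3$ contains many further examples,
among them tori of revolution. Lawson \cite{Law} conjectured that
every embedded minimal torus in $\Sp^3$ is congruent to the Clifford
torus, and Pinkall and Sterling \cite{PinS} that every embedded
\cmc\ torus is rotational.

Through the work of Pinkall and Sterling \cite{PinS}, Hitchin
\cite{Hit} and Bobenko \cite{Bob}, \cmc\ tori are described by finite
type solutions of the $\sinh$-Gordon equation and their spectral
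curves. Kilian and Schmidt \cite{KilS} approached both conjectures by
way of the larger class of \cmc\ cylinders of finite type. Their main
theorem says that such a cylinder is rotational if it is one-sided
Alexandrov embedded, that is, if it bounds a complete immersed
3-manifold on its mean convex side. The published proof is due to
Hauswirth, Kilian and Schmidt \cite{HKS1,HKS2}. It deforms the
spectral curve to one of genus zero, keeps the surface Alexandrov
embedded along the way by uniform collar and chord-arc estimates, and
shows that the rotational family is isolated. We know of no other
proof for cylinders.

For tori there is a second method. Brendle \cite{Bre1} proved Lawson's
conjecture by applying the maximum principle to a function of two
points, which Andrews \cite{And} had used to control inscribed balls
under mean curvature flow. Andrews and Li \cite{AndL} extended the
argument to embedded \cmc\ tori, and Brendle \cite{Bre2} to Alexandrov
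embedded ones. These proofs compute second derivatives of the
two-point function at an extremal pair of points, and in the minimal
case they also invoke Bony's maximum principle for degenerate
operators. Compactness serves to bound the radii of the inscribed
balls from below and to produce the extremal pair. Recently Zhao
\cite{Zha} gave a spinorial proof for minimal tori.

In this paper we prove the theorem on cylinders by means of inscribed
balls, without the two-point computation and without a uniform bound
on their radii. Section~\ref{sec:conf} recalls the structure equations
and the only consequence of finite type that we need: the conformal
factor is bounded from above. In Section~\ref{sec:balls} we consider a
ball which touches the surface twice. At the point of contact the
second sheet has the same value, differential and Laplacian as the
mirror image of the first, and may therefore be replaced by it. For
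the mirror image the curvature of the ball is simply a component of
the normal divided by a component of the position vector. A few lines
then give the differential inequality of
Proposition~\ref{prop:support}. In Section~\ref{sec:liouville} we show
that the gradient term in this inequality forces every solution on the
plane to be constant, bounded or not. The main
Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. Minimal and
non-minimal surfaces are treated together, and no period is used, so
the same argument covers tori, cylinders and planes.

Several ideas are taken from the two-point proofs. The ratio $e^w$
studied below is that of Brendle \cite{Bre1} and Andrews and Li
\cite{AndL}, who use the same reflection to match the two tangent
planes. Our inequality can also be extracted from the computations in
\cite[Section~3]{AndL}. The curvature of the inscribed ball was
treated as a subsolution in one variable by Andrews, Langford and
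McCoy \cite{ALM}, and on noncompact \cmc\ hypersurfaces of Euclidean
space by Niu \cite{Niu}. The last step, from osculating balls to
rotational symmetry, follows Brendle \cite{Bre1,Bre2}. What we add is
the replacement of the second sheet by the mirror image, and the use
of the gradient term in place of compactness.

\section{Conformal cmc immersions with constant Hopf differential}
\label{sec:conf}

This section fixes coordinates, lists the structure equations and
recalls the notion of finite type. We regard $\Sp^3$ as the unit
sphere in $\R^4$. Throughout, $\nabla$ and $\Delta$ are the Euclidean
gradient and Laplacian in the coordinate $z=x+iy$.

\subsection{The structure equations}\label{sec:structure}
Let $f:\C\to\Sp^3$ be a conformal immersion with unit normal $n$,
constant mean curvature $H$ and constant non-zero Hopf differential.
We multiply $z$ by a complex constant so that the trace-free part of
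the second fundamental form becomes $dx^2-dy^2$, and write the induced
metric as $e^{2\omega}|dz|^2$. The principal curvatures are then
$\kappa_1=H+e^{-2\omega}$ and $\kappa_2=H-e^{-2\omega}$, and
\begin{align*}
  f_{xx}&=\omega_xf_x-\omega_yf_y+e^{2\omega}(\kappa_1n-f)\,,&
  n_x&=-\kappa_1f_x\,,\\
  f_{yy}&=\omega_yf_y-\omega_xf_x+e^{2\omega}(\kappa_2n-f)\,,&
  n_y&=-\kappa_2f_y\,.
\end{align*}
With $|\nabla f|^2=2e^{2\omega}$ this gives
\begin{equation}\label{eq:f}
  \Delta f=|\nabla f|^2\,(Hn-f)\,.
\end{equation}
For the map $m=-n-Hf$ it gives
\begin{equation}\label{eq:m}
  m_x=e^{-2\omega}f_x\,,\qquad m_y=-e^{-2\omega}f_y\,,\qquad
  \Delta m=2e^{-2\omega}n\,.
\end{equation}
The Gauss equation $-e^{-2\omega}\Delta\omega=1+\kappa_1\kappa_2$
reads
\begin{equation}\label{eq:gauss}
  \Delta\omega=e^{-2\omega}-(1+H^2)\,e^{2\omega}\,.
\end{equation}

\subsection{Cylinders of finite type}
After a linear change of $z$, equation \eqref{eq:gauss} becomes the
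$\sinh$-Gordon equation for a function $u$ which differs from $\omega$
by a constant. This is the integrability condition of
\[
  \alpha_\lambda=\frac12\begin{pmatrix}
  u_z\,dz-u_{\bar z}\,d\bar z & i\lambda^{-1}e^u\,dz+ie^{-u}\,d\bar z\\
  ie^{-u}\,dz+i\lambda e^u\,d\bar z & -u_z\,dz+u_{\bar z}\,d\bar z
  \end{pmatrix},\qquad\lambda\in\C\setminus\{0\}\,.
\]
The solution $u$ is of \textbf{finite type} if it comes from a
polynomial Killing field \cite[Section~2.1]{KilS}. In particular there
is then a matrix valued Laurent polynomial
$\zeta=\sum_{d=-1}^{g}\zeta_d(z)\lambda^d$ with
$d\zeta=[\zeta,\alpha_\lambda]$, whose coefficient $\zeta_{-1}$ is a
non-zero constant multiple of
$\bigl(\begin{smallmatrix}0&e^u\\0&0\end{smallmatrix}\bigr)$. If $u$
is of finite type and $f$ has a period $\tau\ne0$, then the induced
immersion of $\C/\tau\Z$ is a \textbf{cmc cylinder of finite type}.
The next observation is the usual reason for the compactness of
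isospectral sets, compare \cite[Section~2.3]{KilS}.

\begin{lemma}\label{lem:bounded}
If $u$ is of finite type, then $\omega$ is bounded from above.
\end{lemma}
\begin{proof}
For $|\lambda|=1$ the form $\alpha_\lambda$ is skew-hermitian, so the
Hilbert--Schmidt norm $\|\zeta(z,\lambda)\|$ does not depend on $z$.
Cauchy's estimate gives
$\|\zeta_{-1}(z)\|\le\max_{|\lambda|=1}\|\zeta(0,\lambda)\|$, and
hence $e^u$ is bounded.
\end{proof}

\section{Inscribed balls of one-sided Alexandrov embeddings}
\label{sec:balls}

In this section we derive a differential inequality for the radius of
the largest ball that touches the surface at a given point from the
inside. The following notion is that of \cite{KilS}.

\begin{definition}
Let $N$ be a connected 3-manifold with connected boundary $M$. An
immersion $f:N\to\Sp^3$ is a \textbf{one-sided Alexandrov embedding}
if the induced metric on $N$ is complete, and $M$ has non-negative
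mean curvature with respect to the inward normal $n$.
\end{definition}

We assume in this section that $f$ is such an embedding, and that
there is a covering $\C\to M$ on which $f$ and the inward normal $n$
are as in Section~\ref{sec:structure}. Thus $H\ge0$. We use $z$ as a
local coordinate on $M$, and regard functions on $M$ also as functions
on $\C$.

\subsection{The cut locus function}
For $p\in M$ let $\gamma(p,\cdot)$ be the geodesic of $N$ which starts
at $p$ along the inward unit normal, so that
\begin{equation}\label{eq:geodesic}
  f(\gamma(p,t))=\cos t\,f(p)+\sin t\,n(p)\,.
\end{equation}
Since $N$ is complete, its closed bounded subsets are compact. Hence
$\gamma(p,\cdot)$ exists until it returns to $M$, and every $o\in N$
has a nearest point $q\in M$. We call $q$ a \textbf{foot point} of
$o$. It satisfies $o=\gamma(q,\dist(o,M))$. The \textbf{cut locus
function} and the \textbf{cut point} are
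\[
  c(p)=\sup\{t\ge0\mid\dist(\gamma(p,t),M)=t\}\,,\qquad
  o(p)=\gamma(p,c(p))\,.
\]
They are the radius and the centre of the largest inscribed ball at
$p$. A geodesic does not minimize the distance to $M$ beyond its first
focal point, so
\begin{equation}\label{eq:focal}
  c(p)\le\tfoc(p)=\operatorname{arccot}\kappa_1(p)<\tfrac\pi2\,.
\end{equation}
The following facts are standard (compare \cite{Heb}). We include the
proof because $N$ is only immersed and need not be compact.

\begin{lemma}\label{lem:cut}
{\rm(i)} The function $c$ is positive and continuous.

{\rm(ii)} If $c(p)<\tfoc(p)$, then $o(p)$ has a foot point $q$ with
$f(q)\ne f(p)$.

{\rm(iii)} Let $q$ be any foot point of $o(p)$, possibly $q=p$. Then
for all $p'\in M$ near $p$ and $q'\in M$ near $q$
\begin{equation}\label{eq:ball}
  \langle n(p'),f(q')\rangle\le
  \cot c(p')\,\bigl(1-\langle f(p'),f(q')\rangle\bigr)\,.
\end{equation}
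\end{lemma}
\begin{proof}
Let $p_j\to p$ and $c(p_j)\to t$. For (i) we must show $t=c(p)>0$. A
limit of minimizing geodesics is minimizing, so
$t\le c(p)\le\tfoc(p)$, and we may assume $t<\tfoc(p)$. Put
$t_j=c(p_j)+1/j$. For large $j$ the point $\gamma(p_j,t_j)$ is
defined, and equals $\gamma(q_j,s_j)$ with a foot point $q_j$ and
distance $s_j<t_j$ to $M$. Then $s_j\to t$, and a subsequence of $q_j$
converges to a foot point $q$ of $\gamma(p,t)$. As $t<\tfoc(p)$, the
map $\gamma$ is injective near $(p,t)$, and hence $q\ne p$. Therefore
$t>0$, and the geodesics from $p$ and $q$ reach $\gamma(p,t)$ in
different directions. Cutting the corner shows that $\gamma(p,\cdot)$
does not minimize beyond $t$, so $t=c(p)$.

For (ii) apply this to the constant sequence $p_j=p$. The images of
the two geodesics leave $f(o(p))$ in different directions and have
length $c(p)<\pi$. So their end points $f(p)$ and $f(q)$ differ.

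In (iii) the geodesic from $q$ to $o(p)$ leaves $M$ transversally,
stays in the interior of $N$, and is shorter than $\pi$. The shortest
arc in $\Sp^3$ from $f(q')$ to $f(o(p'))$ is close to its image, and
thus lifts to a geodesic of $N$ from $q'$ to a point near $o(p)$. This
point is $o(p')$, since $f$ is injective near $o(p)$. Hence the arc
has length at least $c(p')$, that is
$\langle f(o(p')),f(q')\rangle\le\cos c(p')$. By \eqref{eq:geodesic}
this is \eqref{eq:ball}.
\end{proof}

Due to \eqref{eq:focal} and Lemma~\ref{lem:cut}~(i), the equation
\begin{equation}\label{eq:w}
  \cot c=H+e^{w-2\omega}
\end{equation}
defines a continuous function $w\ge0$. It vanishes exactly where
$c=\tfoc$.

\subsection{The mirror image}
For a unit vector $\ell\in\R^4$ let $R(X)=X-2\langle X,\ell\rangle\ell$
be the reflection in $\ell^\perp$, and put
\[
  a=\langle f,\ell\rangle\,,\qquad
  b=\langle m,\ell\rangle=-\langle n,\ell\rangle-Ha\,.
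\]
The sphere which is tangent to the surface at $f(z)$ and passes
through another point $X\in\Sp^3$ has curvature
\[
  \Phi(z,X)=\frac{\langle n(z),X\rangle}{1-\langle f(z),X\rangle}\,.
\]
If $X$ is the mirror image $Rf=f-2a\ell$, with $a\ne0$, this reduces
to
\begin{equation}\label{eq:mirror}
  \Phi(z,Rf(z))=\frac{-2a\,\langle n,\ell\rangle}{2a^2}=H+\frac ba\,.
\end{equation}
In view of \eqref{eq:w}, the analogue of $w$ for these spheres is the
function $V$ below.

\begin{lemma}\label{lem:mirror}
On the set where $a$, $b$ and $V=\ln(b/a)+2\omega$ are positive,
\begin{equation}\label{eq:inequality}
  \Delta V\ge\tanh(V/2)\,|\nabla V-2\nabla\omega|^2\,.
\end{equation}
\end{lemma}
\begin{proof}
We take the inner product of \eqref{eq:f} and \eqref{eq:m} with $\ell$
and obtain
\[
  \frac{\Delta a}{a}=-2He^{V}-2(1+H^2)e^{2\omega}\,,\qquad
  \frac{\Delta b}{b}=-2He^{-V}-2e^{-2\omega}\,,
\]
as well as $|\nabla\ln b|=e^{-V}|\nabla\ln a|$. With \eqref{eq:gauss}
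it follows that
\begin{align*}
  \Delta V&=\frac{\Delta b}{b}-\frac{\Delta a}{a}+2\Delta\omega
  +|\nabla\ln a|^2-|\nabla\ln b|^2\\
  &=4H\sinh V+(1-e^{-2V})\,|\nabla\ln a|^2\,.
\end{align*}
Moreover
$|\nabla V-2\nabla\omega|=|\nabla\ln b-\nabla\ln a|
\le(1+e^{-V})|\nabla\ln a|$. The claim follows from $H\ge0$ and
$(1-e^{-2V})/(1+e^{-V})^2=\tanh(V/2)$.
\end{proof}

Following Calabi \cite{Cal}, we pass this inequality on to $w$ by
means of support functions. A \textbf{lower support function} of $w$
at $p$ is a smooth function $W$ on a neighbourhood of $p$ with
$W\le w$ and $W(p)=w(p)$.

\begin{proposition}\label{prop:support}
At every point $p$ with $w(p)>0$ there is a lower support function $W$
of $w$ with
\begin{equation}\label{eq:support}
  \Delta W\ge\tanh(W/2)\,|\nabla W-2\nabla\omega|^2\quad\text{at }p\,.
\end{equation}
\end{proposition}
\begin{proof}
Choose $q$ as in Lemma~\ref{lem:cut}~(ii), and let $\ell$ be the unit
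vector in the direction of $f(p)-f(q)$. Then $Rf(p)=f(q)$ and
$a(p)>0$. The centre
\[
  f(o(p))=\cos c(p)\,f(p)+\sin c(p)\,n(p)
         =\cos c(p)\,f(q)+\sin c(p)\,n(q)
\]
has the same inner product with $f(p)$ and $f(q)$, so it is orthogonal
to $\ell$. This has two consequences. Firstly $H+b/a=\cot c$ at $p$,
so that $b(p)>0$ and $V(p)=w(p)$. Secondly $R$ fixes the centre, so
that $Rn(p)=n(q)$.

Hence $R$ maps the tangent plane at $p$ isometrically onto the tangent
plane at $q$. Since $f$ is conformal,
\[
  \sigma(z)=q+(df_q)^{-1}R\,df_p(z-p)
\]
is a similarity of $\C$. We parameterize the second sheet by
$\hat f=f\circ\sigma$. Equation \eqref{eq:f} is invariant under
similarities, so
$\Delta\hat f=|\nabla\hat f|^2(H\,n\circ\sigma-\hat f)$. Therefore
\begin{equation}\label{eq:jets}
  \hat f=Rf\,,\qquad d\hat f=d(Rf)\,,\qquad
  \Delta\hat f=\Delta(Rf)\qquad\text{at }p\,.
\end{equation}
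Now define near $p$
\[
  W(z)=\ln\bigl(\Phi(z,\hat f(z))-H\bigr)+2\omega(z)\,.
\]
By \eqref{eq:mirror}, the same expression with $Rf$ in place of
$\hat f$ is $V$. By the chain rule, the value, gradient and Laplacian
of this expression at $p$ depend on $\hat f$ only through the three
quantities in \eqref{eq:jets}. So they are the same for $W$ and $V$.
In particular $W(p)=w(p)$, and \eqref{eq:support} follows from
Lemma~\ref{lem:mirror}. Finally \eqref{eq:ball} says that
$\Phi(z,\hat f(z))\le\cot c(z)$ near $p$, which means $W\le w$.
\end{proof}

\section{A Liouville theorem}
\label{sec:liouville}

If $M$ is compact, then Proposition~\ref{prop:support} and the strong
maximum principle already show that $w$ is constant. In this section
we reach the same conclusion on the plane, where $w$ is not known to
be bounded. The gradient term in \eqref{eq:support} makes
$e^{-\theta w}$, for suitable $\theta>0$, a positive supersolution of
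a weighted Laplacian wherever $w$ is not small. We can thus use the
classical capacity argument for parabolicity, see for instance
Grigor'yan \cite{Gri}.

\begin{lemma}\label{lem:liouville}
Let $\omega:\C\to\R$ be smooth and bounded from above, and let
$w:\C\to[0,\infty)$ be continuous. Suppose that at every point $p$
with $w(p)>0$ there is a lower support function of $w$ which satisfies
\eqref{eq:support}. Then $w$ is constant.
\end{lemma}
\begin{proof}
Any point may serve as the origin, so it suffices to show that
$w\le\delta$ on $\C$ for every $\delta>w(0)$. Choose $r>0$ with
$w\le\delta$ on $\{|z|\le r\}$, and put
\[
  \theta=\tanh(\delta/2)\,,\qquad
  \rho=e^{\theta(\delta-w)}\,,\qquad
  L=\Delta+4\theta\,\nabla\omega\cdot\nabla
   =e^{-4\theta\omega}\operatorname{div}(e^{4\theta\omega}\nabla\,\cdot\,)\,.
\]
We have to show $\rho\ge1$. At a point $p$ with $\rho(p)<1$ we have
$w(p)>\delta$, and \eqref{eq:support} gives
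$\Delta W\ge\theta|\nabla W|^2-4\theta\,\nabla\omega\cdot\nabla W$.
Equivalently,
\begin{equation}\label{eq:super}
  L\,e^{\theta(\delta-W)}\le0\quad\text{at }p\,.
\end{equation}

For $s>r$ let $h_s$ be the solution of $Lh_s=0$ on the annulus
$\Omega_s=\{r\le|z|\le s\}$ with $h_s=1$ on $|z|=r$ and $h_s=0$ on
$|z|=s$. It exists and satisfies $0\le h_s\le1$, see
\cite[Theorems~6.14 and 3.1]{GilT}. We claim that $\rho\ge h_s$ on
$\Omega_s$. Suppose not, and fix $\beta$ so large that
$Le^{\beta x}>0$ on $\Omega_s$. For small $\epsilon>0$ the function
$\rho-h_s-\epsilon e^{\beta x}$ attains its minimum on $\Omega_s$ at a
point $p$ with $\rho(p)<h_s(p)\le1$. This point is interior, because
$\rho\ge h_s$ on the boundary. Since $W\le w$ with equality at $p$,
the smooth function $e^{\theta(\delta-W)}-h_s-\epsilon e^{\beta x}$
has a local minimum at $p$ too. But by \eqref{eq:super} its image
under $L$ is negative at $p$. This contradiction proves the claim.

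The function $h_s$ minimizes $\int e^{4\theta\omega}|\nabla h|^2$ for
its boundary values. Comparison with $h=\ln(s/|z|)/\ln(s/r)$ gives
\[
  \int_{\Omega_s}e^{4\theta\omega}|\nabla h_s|^2\,dx\,dy\le
  \frac{2\pi\,\sup e^{4\theta\omega}}{\ln(s/r)}\longrightarrow0
  \qquad\text{as }s\to\infty\,.
\]
On each fixed annulus $\Omega_{s_0}$ the weight has a positive lower
bound, so $\nabla h_s\to0$ in $L^2(\Omega_{s_0})$. As $h_s=1$ on
$|z|=r$, integration along rays gives $h_s\to1$ in
$L^2(\Omega_{s_0})$. Hence $\rho\ge1$ almost everywhere, and by
continuity everywhere.
\end{proof}

\section{Rotational symmetry of cylinders and tori}
\label{sec:main}

We now combine the preceding sections. A \textbf{surface of
revolution} in $\Sp^3$ is a surface invariant under the circle of
rotations which fix some great circle pointwise. We first prove a
statement in which neither periods nor finite type occur, and then
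specialize to cylinders and tori.

\begin{proposition}\label{prop:rotational}
Let $f:N\to\Sp^3$ be a one-sided Alexandrov embedding. Suppose that
$M=\partial N$ has a covering $\C\to M$ on which $f$ and the inward
normal are as in Section~\ref{sec:structure}, and that $\omega$ is
bounded from above. Then $\omega_x=0$, and $f|_M$ is a surface of
revolution.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:support} and Lemma~\ref{lem:liouville} the
function $w$ is constant. If $w>0$, then the lower support function
$W$ at any point $p$ has a local maximum at $p$. So $\nabla W=0$ and
$\Delta W\le0$ there, and \eqref{eq:support} gives
$\nabla\omega(p)=0$.

If $w=0$, then $\cot c=\kappa_1$. Put $S=n+\kappa_1f$. By
\eqref{eq:ball} with $p'=q=p$, the function
$z\mapsto\langle S(p),f(z)\rangle$ has a local maximum at $p$. We have
\begin{equation}\label{eq:S}
  S_x=(\kappa_1)_x\,f\,,\qquad S_y=(\kappa_1)_y\,f+2e^{-2\omega}f_y\,.
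\end{equation}
Differentiating $\langle S,f_x\rangle=0$ twice with respect to $x$
therefore yields
\[
  \langle S,f_{xx}\rangle=0\,,\qquad
  \langle S,f_{xxx}\rangle=(\kappa_1)_x\,e^{2\omega}=-2\omega_x\,.
\]
If the second derivative of a function of $x$ vanishes at a local
maximum, then so does the third. Hence $\omega_x(p)=0$.

In both cases the two fundamental forms do not depend on $x$. By the
uniqueness part of Bonnet's theorem there is a skew-symmetric
$4\times4$ matrix $A$ with $f(z+t)=e^{tA}f(z)$ and
$n(z+t)=e^{tA}n(z)$ for all $t\in\R$. Now \eqref{eq:S}, which holds in
both cases, gives $AS=S_x=0$ and hence also $AS_y=0$. It also shows
that $S$ and $S_y$ are linearly independent. Since $Af=f_x\ne0$ and
the rank of $A$ is even, the kernel of $A$ is a plane. Thus the maps
$e^{tA}$ are the rotations about the great circle $\Sp^3\cap\ker A$.
\end{proof}

\begin{theorem}\label{thm:main}
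Let $f:N\to\Sp^3$ be a one-sided Alexandrov embedding whose boundary
is a \cmc\ cylinder of finite type. Then this cylinder is a surface of
revolution.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bounded} the function $\omega$ is bounded from
above, so Proposition~\ref{prop:rotational} applies.
\end{proof}

The results on tori in \cite{AndL,Bre1,Bre2,HKS2} follow as well. We
need neither pass to a covering cylinder, nor know that tori are of
finite type.

\begin{corollary}
A \cmc\ torus in $\Sp^3$ which is embedded, or more generally
one-sided Alexandrov embedded, is a surface of revolution.
\end{corollary}
\begin{proof}
An embedded \cmc\ torus bounds two compact domains, and the inclusion
of at least one of them is a one-sided Alexandrov embedding. Any
\cmc\ torus is conformally a quotient of $\C$ by a lattice. Its Hopf
differential is holomorphic and hence constant. It is non-zero, since
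a torus does not cover a round 2-sphere. The function $\omega$ is
doubly periodic and thus bounded, so
Proposition~\ref{prop:rotational} applies.
\end{proof}

\begin{corollary}
Every embedded minimal torus in $\Sp^3$ is congruent to the Clifford
torus.
\end{corollary}
\begin{proof}
Here Proposition~\ref{prop:rotational} applies to both domains.
Reversing the normal exchanges the roles of $x$ and $y$, so
$\omega_x=\omega_y=0$, and \eqref{eq:gauss} gives $\omega=0$. Hence
the torus has the same fundamental forms as
$\frac1{\sqrt2}\bigl(e^{i\sqrt2x},e^{i\sqrt2y}\bigr)$, and is
congruent to it by Bonnet's theorem.
\end{proof}

\end{document}
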